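\documentclass[12pt]{amsart}

\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\calF}{\mathcal{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\SAF}{\operatorname{SAF}}

\begin{document}

\title[The SAF invariant of nonorientable lifts]{A short proof that
  nonorientable lifts have vanishing SAF invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Strenner proved that the SAF invariant is zero for pseudo-Anosov
  maps lifted from nonorientable surfaces. We deduce this from the
  definition of the invariant, by comparing an arbitrary transverse
  arc with its image under the deck transformation.
\end{abstract}

\maketitle

\section{Introduction}

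An \emph{interval exchange transformation} $f$ cuts $[0,a]$ into
intervals $A_1,\ldots,A_n$ and rearranges them, translating $A_i$ by
$t_i$. We identify two such maps if they agree outside a finite set.
Writing $|A_i|$ for the length of $A_i$, the \emph{Sah--Arnoux--Fathi
  (SAF) invariant} of $f$ is
\begin{equation}\label{eq:SAF}
  \SAF(f) = \sum_{i=1}^n |A_i| \wedge t_i \in \RR \wedge_\QQ \RR.
\end{equation}
By bilinearity, subdividing the intervals does not change this sum.

Let $\calF$ be a transversely oriented singular measured foliation on
a connected oriented surface $S$ of finite type. We collapse boundary
components to punctures, and we fill in punctures and count them as
singular points. Direct the leaves so that the transverse direction,
followed by the direction of the leaves, gives the orientation of $S$.
Assume that $\calF$ is \emph{minimal}: every half-leaf either ends at
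a singular point or is dense. The invariant foliations of a
pseudo-Anosov map have this property \cite[Expos\'e 9]{FLP}.

By an \emph{arc} we mean a compact embedded arc $I$ that is transverse
to $\calF$ and misses the singular points. The transverse measure and
the transverse direction identify $I$ with an interval $[0,a]$, and
the first return map along the leaves becomes an interval exchange
transformation $f_I$. Following Arnoux \cite{Arnoux81}, one defines
\begin{displaymath}
  \SAF(\calF) = \SAF(f_I),
\end{displaymath}
the right side being the same for all arcs $I$. A pseudo-Anosov map
whose invariant foliations $\calF^u$ and $\calF^s$ are transversely
orientable has \emph{vanishing SAF invariant} if
$\SAF(\calF^u) = \SAF(\calF^s) = 0$.

The first maps with this property were those of Arnoux and Yoccoz
\cite{ArnouxYoccoz81}, and further families appear in
\cite{CaltaSchmidt13,DoSchmidt16}. Strenner found a topological source
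of examples. He calls a pseudo-Anosov map a \emph{nonorientable lift}
if it is obtained by lifting a pseudo-Anosov homeomorphism of a
nonorientable surface to the orientation double cover.

\begin{theorem}[{\cite[Theorem 1.1]{Strenner18}}]\label{theorem:SAF}
  Every nonorientable lift with transversely orientable invariant
  foliations has vanishing SAF invariant.
\end{theorem}

Transverse orientability is needed to define the invariant, and it is
a standing assumption in \cite{Strenner18}.

Our proof consists of one observation. The return maps to an arc and
to its image under the deck transformation have the same lengths and
opposite translations. Both compute $\SAF(\calF)$, which is therefore
its own negative. This is carried out in
Section~\ref{sec:proof}. So that nothing about the invariant is taken
on trust, Section~\ref{sec:arc} reproves the classical fact that it is
well defined.

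\subsection{Remarks on earlier arguments}

The proof in \cite[Section 2]{Strenner18} goes through the stretch
factor $\lambda$. It uses the spectrum of the action on cohomology to
show that $\lambda$ and $1/\lambda$ are not Galois conjugates. It then
applies the criterion \cite[Lemma 2]{CaltaSchmidt13}, based on work of
Calta and Smillie \cite{CaltaSmillie08}, that the invariant vanishes
exactly when $\QQ(\lambda) = \QQ(\lambda + 1/\lambda)$.

There is also a homological route. By a criterion attributed to
Levitt, the invariant vanishes exactly when the span of the integral
cycles of period zero contains a Lagrangian subspace of $H_1(S,\RR)$.
Here an eigenspace of the deck transformation provides such a
subspace. The criterion rests on expressing \eqref{eq:SAF} through the
intersection form. See \cite[Section 2.3]{DynnikovSkripchenko17};
foliations of nonorientable surfaces are among the families discussed
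in that paper. The proof below uses neither criterion, and it involves
no homology or field theory.

The closest earlier argument is the sketch in \cite[Section
3]{Strenner18}, and the idea that an orientation-reversing symmetry
causes cancellation in \eqref{eq:SAF} is Strenner's. His sketch starts
from a one-sided simple closed transversal, writes the lifted return
map as an involution followed by a half-turn of a circle, and pairs
off the terms of the sum. Comparing two arcs removes the need to find
such a curve, to pass between closed transversals and arcs, and to
determine the form of the return map.

The sign rules in Lemma~\ref{lemma:sign} are standard. Related
vanishing statements are known for interval exchanges conjugate to
their inverses \cite[Section 7]{GuelmanLiousse19} and for squares of
fully flipped interval exchanges \cite[Section 7.2]{HubertParis18}.

\section{Proof of the theorem}\label{sec:proof}

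\begin{lemma}\label{lemma:sign}
  Let $f$ be an interval exchange transformation of $[0,a]$, and let
  $r(x) = a-x$. Then $\SAF(f^{-1}) = \SAF(rfr) = -\SAF(f)$.
\end{lemma}
\begin{proof}
  If $f$ translates $A_i$ by $t_i$, then $f^{-1}$ translates $f(A_i)$
  by $-t_i$, and $rfr$ translates $r(A_i)$ by $-t_i$. Both $f(A_i)$
  and $r(A_i)$ have length $|A_i|$.
\end{proof}

\begin{proposition}\label{prop:symmetry}
  Let $\calF$ be a minimal, transversely oriented measured foliation
  on $S$. If an orientation-reversing homeomorphism $h$ of $S$
  preserves $\calF$ and its transverse measure, then
  $\SAF(\calF) = 0$.
\end{proposition}
\begin{proof}
  Since $h$ reverses orientation, at each regular point it reverses
  exactly one of the direction of the leaves and the transverse
  direction. The set of regular points is connected, so it reverses
  the same one everywhere.

  Take any arc $I$. The arcs $I$ and $h(I)$ have equal measure, so
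  both are identified with the same interval $[0,a]$. The map $h$
  carries a leaf segment between consecutive visits to $I$ to a leaf
  segment between consecutive visits to $h(I)$.
  \begin{itemize}
  \item If $h$ reverses the direction of the leaves, then
    $h \colon I \to h(I)$ is the identity in coordinates. A segment
    from $x$ to $y$ is sent to one from $y$ to $x$, so
    $f_{h(I)} = f_I^{-1}$.
  \item If $h$ reverses the transverse direction, then
    $h \colon I \to h(I)$ is $r$ in coordinates. A segment from $x$ to
    $y$ is sent to one from $r(x)$ to $r(y)$, so $f_{h(I)} = r f_I r$.
  \end{itemize}
  In both cases Lemma~\ref{lemma:sign} gives
  \begin{displaymath}
    \SAF(\calF) = \SAF(f_{h(I)}) = -\SAF(f_I) = -\SAF(\calF).
  \end{displaymath}
  As $\RR \wedge_\QQ \RR$ is a vector space over $\QQ$, it follows
  that $\SAF(\calF) = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:SAF}]
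  The measured foliations $\calF^u$ and $\calF^s$ are pulled back from
  the nonorientable surface, so the nontrivial deck transformation
  preserves each of them. It also reverses orientation. Apply
  Proposition~\ref{prop:symmetry} to $\calF^u$ and to $\calF^s$.
\end{proof}

\section{The choice of the arc}\label{sec:arc}

The next lemma is already presupposed by the statement of
Theorem~\ref{theorem:SAF}. It holds because cutting a band of leaves
lengthwise splits the first factor of $|A_i| \wedge t_i$ into a sum,
while cutting it crosswise splits the second.

\begin{lemma}[Arnoux \cite{Arnoux81}]\label{lemma:arc}
  Let $\calF$ be a minimal, transversely oriented measured foliation
  on $S$. Then $\SAF(f_I) = \SAF(f_J)$ for any two arcs $I$ and $J$.
\end{lemma}
\begin{proof}
  By comparing both arcs with a short arc that misses them, we may
  assume that $I$ and $J$ are disjoint. Let $T$ be the first return
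  map to $I \cup J$, written in the coordinates of the two arcs. We
  show that $T$ is a piecewise translation whose sum \eqref{eq:SAF}
  equals $\SAF(f_I)$. This suffices, since the definition of $T$ is
  symmetric in $I$ and $J$.

  From each singular point and each endpoint of $I$ or $J$, follow the
  leaves in all directions until they next reach $I$ or a singular
  point. By minimality, this produces finitely many compact leaf
  segments. They cut $I$ into open intervals $A_1,\ldots,A_n$. The
  leaves starting in $A_i$ meet no singular point and no endpoint up
  to their return to $I$. Hence they sweep out a band, and $f_I$
  translates $A_i$ by some $t_i$. These bands are disjoint away from
  $I$. They cover everything outside the segments just drawn, because
  by minimality the backward leaf of any such point reaches some
  $A_i$. In particular, they cover all but finitely many points of
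  $J$.

  The band over $A_i$ contains no endpoint of $J$, so $J$ meets it in
  a finite number $k_i \ge 0$ of crossings from side to side. These
  crossings are $T(A_i),\ldots,T^{k_i}(A_i)$. Thus the intervals
  $T^j(A_i)$, for $1 \le i \le n$ and $0 \le j \le k_i$, partition
  $I \cup J$ up to a finite set. The interval $T^j(A_i)$ has length
  $|A_i|$, and $T$ translates it by some $t_{ij}$. Since
  $T^{k_i+1} = f_I$ on $A_i$, we have $\sum_j t_{ij} = t_i$. The sum
  \eqref{eq:SAF} for $T$ is therefore
  \begin{displaymath}
    \sum_{i=1}^n \sum_{j=0}^{k_i} |A_i| \wedge t_{ij}
    = \sum_{i=1}^n |A_i| \wedge t_i = \SAF(f_I). \qedhere
  \end{displaymath}
\end{proof}

\end{document}
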